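\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Ceresa periods and a Torelli theorem modulo algebraic equivalence}
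\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ritter showed that the Ceresa period of a graph vanishes exactly when the graph is of hyperelliptic type. We extend the period to all pairs of graphs with the same cycles and determine when it vanishes. We then show that on a tropical Jacobian with endomorphism ring $\ZZ$, two Abel--Jacobi curves are algebraically equivalent, even up to torsion, only if they are translates. In particular, the Ceresa cycle on such a Jacobian has infinite order unless the curve is hyperelliptic.
\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand*{\thetheorem}{\Alph{theorem}}

Ceresa proved in \cite{Cer83} that a very general complex curve of genus at least $3$ is not algebraically equivalent, inside its Jacobian, to its image under $-1$. Zharkov \cite{Zha15} obtained the tropical counterpart for curves overlying $K_4$. Ritter turned Zharkov's obstruction into an invariant $\alpha(G)$ of an arbitrary graph, the \textit{Ceresa period}, and proved in \cite[Theorem~A]{Rit24} that it vanishes exactly for graphs of hyperelliptic type. By Corey \cite[Theorem~1.1]{Cor21}, these are the graphs that have neither $K_4$ nor the doubled triangle $L_3$ as a minor. Over any other graph, a very general tropical curve therefore has algebraically nontrivial Ceresa cycle.

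The Ceresa cycle compares two curves in one Jacobian, and a tropical Jacobian may contain many more. Call two graphs \textit{twins} if they have the same set $E$ of oriented edges and the same lattice of cycles in $\ZZ^E$. By \cite{CV10}, bridgeless tropical curves with isomorphic polarized Jacobians have twin models. The graph $G^-$, obtained by interchanging the head and tail of every edge, is always a twin of $G$. We define a period $\alpha(G,G')$ for every pair of twins, with $\alpha(G,G^-)=\alpha(G)$. Say that twins differ by a \textit{slide} if $G/e=G'/e$ for some non-loop edge $e$.

\begin{theorem}\label{thm:A}
For twins $G$ and $G'$, the following are equivalent:
\begin{enumerate}
\item $\alpha(G,G')=0$;
\item $\alpha(G,G')$ has finite order;
\item neither $(K_4,K_4^-)$ nor $(L_3,L_3^-)$ is a minor of $(G,G')$;
\item $G$ and $G'$ are connected by a sequence of slides.
\end{enumerate}
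\end{theorem}

\noindent Ritter's theorem is the equivalence of (a) and (c) for $G'=G^-$.

Our main result decides algebraic equivalence itself, under an explicit hypothesis in place of ``very general''. Give twins $G$ and $G'$ the same edge lengths, and let $X$ and $X'$ be their Abel--Jacobi images in the common Jacobian $J$. For each block $B$ of positive genus, define $X_B,X'_B\subset J_B$ in the same way. As in \cite{GS23}, algebraic equivalences are parametrized by compact tropical curves without leaves.

\begin{theorem}\label{thm:B}
Suppose that $\End(J_B)=\ZZ$ for every block $B$ of positive genus. Then the following are equivalent:
\begin{enumerate}
\item $X-X'$ is algebraically trivial;
\item some positive multiple of $X-X'$ is algebraically trivial;
\item $X'_B$ is a translate of $X_B$ for every such $B$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C}
Let $C$ be a tropical curve satisfying the hypothesis of Theorem~\ref{thm:B}, for instance one whose edge lengths are linearly independent over $\QQ$. If every block of $C$ of positive genus is hyperelliptic, then the Ceresa cycle is algebraically trivial. Otherwise it has infinite order modulo algebraic equivalence.
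\end{corollary}

\noindent This recovers the consequence of Ritter's theorem recalled above. It also applies to graphs of hyperelliptic type, where the period vanishes but the Ceresa cycle can have infinite order; see Example~\ref{ex:bananas}.

One step in the proof is of independent interest. Amini, Corey, and Monin \cite{ACM25} define an Abel--Jacobi map on tropical Chow groups. The image of the Ceresa cycle, taken modulo the effect of translations, is their \textit{unpointed Ceresa class}.

\begin{theorem}\label{thm:D}
The unpointed Ceresa class of a tropical curve overlying a $3$-connected graph is torsion if and only if all ratios of edge lengths are rational.
\end{theorem}

\noindent The easy ``if'' direction parallels the torsion theorem of Corey, Ellenberg, and Li \cite{CEL20}. It shows that our method needs some hypothesis on the lengths. Modulo rational equivalence it is enough that the Jacobian be simple (Proposition~\ref{prop:simple}). We do not settle the corresponding question for algebraic equivalence.

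\begin{question}
In large genus, does Theorem~\ref{thm:B} hold whenever each $J_B$ is simple?
\end{question}

Corey and Li \cite{CL22} obtained the forbidden minors $K_4$ and $L_3$ for a class defined through the mapping class group. The areas that we compute are the combinatorial iterated integrals of Cheng and Katz \cite{CK17}. The outline of the proof of Theorem~\ref{thm:B} follows \cite{Ceresa-outline}: an algebraically trivial cycle maps to the part of the intermediate Jacobian of level one, and we then show that a normal function is not constant. Monodromy is replaced by a Lie algebra of the kind studied by Looijenga and Lunts \cite{LL97}. Testing against the kernel of a deformation is an idea of Collino and Pirola \cite{CP95}.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and recalls the decomposition of a graph along its $2$-vertex cuts. In Section~\ref{sec:period}, we define $\alpha(G,G')$ and give formulas for the Abel--Jacobi invariant of $X-X'$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:minors} and Theorem~\ref{thm:D} in Section~\ref{sec:torsion}. Section~\ref{sec:algebraic} contains the proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

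\renewcommand*{\thetheorem}{\arabic{section}.\arabic{theorem}}

\section{Background}\label{sec:background}

\subsection{Graphs and twins}

Graphs are finite and connected, and may have loops and multiple edges. Edges are labeled and oriented, while the names of vertices are ignored. An edge $e\in E$ runs from $e^-$ to $e^+$. A \textit{$3$-connected} graph is understood to be simple with at least four vertices. We put
\[
\Lambda=H_1(G,\ZZ)\subset\ZZ^E,\qquad N=\Hom(\Lambda,\ZZ),\qquad g=\rk\Lambda,
\]
and we write $n_e\in N$ for the $e$-th coordinate function. Twins have the same cycle matroid, hence the same spanning trees and the same partition of $E$ into blocks. A \textit{minor} of a pair of twins is obtained by successively contracting the same non-loop edge, or deleting the same non-bridge edge, in both graphs. It is again a pair of twins.

\subsection{Tropical Jacobians}\label{sec:jacobians}

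For $u\in\RR^E$, let $[x,y]_u=\sum_e u_ex_ey_e$ on $\RR^E$. Define $\pi_u\colon\RR^E\to N_\RR$ by $\pi_u(x)=[x,\cdot]_u$, so that $\pi_u(e)=u_en_e$, and let $Q_u$ be its restriction to $\Lambda_\RR$. If $u$ is positive, then $\Pi_u=Q_u^{-1}\pi_u$ is the orthogonal projection onto $\Lambda_\RR$.

Positive lengths $\ell\in\RR^E$ define a tropical curve $C$, whose Jacobian is the torus $J=N_\RR/Q_\ell\Lambda$ with integral structure $N$. The Abel--Jacobi map $\Phi$ sends a point to $\pi_\ell$ of a path reaching it from the basepoint. It contracts the bridges, and it is an embedding if there are none \cite{MZ08,BF11}. We write $X=\Phi_*C$. A twin $G'$ gives a second cycle $X'$ in $J$, and $G^-$ gives the reflection $[-1]_*X$. A curve is \textit{hyperelliptic} if it has an involution whose quotient is a tree.

Let $L\subset\RR^E$ be the smallest rational subspace containing $\ell$, and let $L^+$ be its set of positive vectors. Any rational linear condition that holds at $\ell$ holds on all of $L$. An endomorphism of $J$ is a pair $A\in\End(\Lambda)$, $A'\in\End(N)$ with $Q_\ell A=A'Q_\ell$, or equivalently with $Q_uA=A'Q_u$ for all $u\in L$. Thus $\End(J)\otimes\RR$ is the commutant of the operators $Q_\ell^{-1}Q_u$ with $u\in L$.

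We call $J$ \textit{simple} if no proper nonzero rational subspace of $\Lambda_\RR$ has a rational orthogonal complement for $[\cdot,\cdot]_\ell$. The orthogonal projection onto such a subspace lies in $\End(J)\otimes\QQ$, so $\End(J)=\ZZ$ implies that $J$ is simple.

\subsection{Tropical homology and monodromy}

The tropical homology groups of $J$ are $H_{p,q}=\bigwedge^pN\otimes\bigwedge^q\Lambda$. We regard them as lattices in the graded pieces of $\bigwedge^{p+q}H$, where $H=N_\RR\oplus\Lambda_\RR$, and we identify $H_{1,2}$ with $\Hom(\Lambda,\bigwedge^2\Lambda)$. Throughout, $x\wedge y=x\otimes y-y\otimes x$.

Let $\nabla_u$ be the derivation of $\bigwedge H$ that equals $Q_u$ on $\Lambda_\RR$ and vanishes on $N_\RR$. Then $\nabla_\ell$ is the tropical monodromy operator. For positive $u$, the derivations $\nabla_u$ and $Q_u^{-1}\colon N_\RR\to\Lambda_\RR$ generate a copy of $\mathfrak{sl}_2$, so $\nabla_u\colon H_{1,2}\otimes\RR\to H_{2,1}\otimes\RR$ is bijective. Let $\omega\in H_{1,1}$ be the identity of $\Lambda$, which is the class of $X$. Since $Q_u$ is symmetric, $\nabla_u\omega=0$.

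\subsection{Algebraic equivalence and the area class}

Let $\Gamma$ be a compact connected smooth tropical curve without leaves, and let $W$ be a tropical $2$-cycle on $J\times\Gamma$. Write $W_p$ for the intersection of $W$ with the fiber over $p\in\Gamma$. The differences $W_p-W_q$, for all choices of $\Gamma$, $W$, $p$, and $q$, generate the group of \textit{algebraically trivial} $1$-cycles; see \cite{Zha15} and \cite[Section~5.1]{GS23}.

Let $\Sigma=\sum_i n_i\otimes\sigma_i$ be a polyhedral $(1,2)$-chain on $J$. Identify $N_\RR$ with $\Lambda_\RR$ by $Q_\ell$, and give the triangle $(z_0,z_1,z_2)$ the area $\frac12(z_1-z_0)\wedge(z_2-z_0)\in\bigwedge^2\Lambda_\RR$. The \textit{area} of $\Sigma$ is $\sum_i n_i\otimes\operatorname{area}(\sigma_i)\in H_{1,2}\otimes\RR$. For a closed chain, this is its homology class. Hence a homologically trivial $1$-cycle $\cZ=\partial\Sigma$ has a well-defined \textit{area class} in $H_{1,2}\otimes\RR/\ZZ$.

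\subsection{Pieces of a $2$-connected graph}\label{sec:pieces}

Let $G$ be $2$-connected with at least three edges. By Tutte \cite{Tut66}, it is glued along a tree from \textit{pieces}. Each piece has at least three edges and is a polygon, a bond (two vertices joined by parallel edges), or a $3$-connected graph. No two polygons are adjacent, and neither are two bonds. Adjacent pieces are glued along a common \textit{virtual} edge, which is then removed. The other edges of the pieces are the edges of $G$, and we call them \textit{real}. The tree, the edge sets of the pieces, and their matroids depend only on the cycle matroid of $G$; see \cite{CE80} or \cite[Section~8.3]{Oxl11}.

A virtual edge $\ve$ of a piece $P$ divides $G$ into two connected subgraphs meeting in $\ve^\pm$: the \textit{near side} $Y$, which contains $P$, and the \textit{far side} $Z$. For $\gamma\in\Lambda$, the chain $\gamma|_Z$ has boundary $n_\ve(\gamma)(\ve^+-\ve^-)$. This defines a primitive element $n_\ve\in N$ with kernel $H_1(Y)\oplus H_1(Z)$, so $n_\ve$ is determined up to sign by $\Lambda$. Given a twin $G'$, we orient its virtual edges so that they define the same elements $n_\ve$.

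\begin{lemma}\label{lem:pieces}
Let $P$ and $P'$ be corresponding pieces of $G$ and $G'$.
\begin{enumerate}
\item $P$ and $P'$ are twins. Conversely, any choice of twins of the pieces glues to a twin of $G$.
\item If $P$ is a bond, then $P'=P$. If $P$ is $3$-connected, then $P'\in\{P,P^-\}$. If $P$ is a polygon, then $P'$ is obtained by reordering its edges along a generator of its homology.
\item $(P,P')$ is a minor of $(G,G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycles of $P$ are the vectors $(n_\ve(\gamma))_\ve$ with $\gamma\in\Lambda$, and the cycles of $G$ are the compatible collections of cycles of the pieces. This gives (a).

In (b), only the $3$-connected case needs proof. By Whitney's theorem \cite[Section~5.3]{Oxl11}, $P$ and $P'$ agree up to the orientations of the edges. The sign change must be constant on each circuit, hence constant.

For (c), choose a spanning tree of the far side of each virtual edge $\ve$, and an edge $h$ on the tree path from $\ve^-$ to $\ve^+$. Contract the other tree edges and delete the rest of the far side. In both graphs $h$ takes the place of $\ve$, with the orientation prescribed by the relation $n_h=\pm n_\ve$.
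\end{proof}

\section{Ceresa period of a pair of graphs}\label{sec:period}

\subsection{Iterated integrals}

For a walk $w=h_1^{s_1}\cdots h_r^{s_r}$ with $s_i=\pm1$ and underlying chain $[w]$, put
\[
I(w)=\sum_{i<j}s_is_j\,h_i\otimes h_j+\frac12\sum_i h_i\otimes h_i
=\frac12[w]\otimes[w]+\frac12\sum_{i<j}s_is_j\,h_i\wedge h_j.
\]
Fix twins $G$ and $G'$, a base vertex in each, and a common spanning tree $T$. Each edge $k\notin T$ determines a fundamental cycle $\gamma_k$, and based loops $w_k$ in $G$ and $w_k'$ in $G'$. The $n_k$ form the basis dual to the $\gamma_k$. Define a linear map $b$ on $\Lambda$ by
\[
b(\gamma_k)=I(w_k)-I(w'_k).
\]
For a vertex $z$ of $G$, let $p(z)\in\ZZ^E$ be the tree path from the basepoint to $z$. For $h\in E$, let $d_h$ be $p(h^-)$ minus the corresponding chain for $G'$.

\begin{lemma}\label{lem:b}
\leavevmode
\begin{enumerate}
\item The map $b$ takes values in $\bigwedge^2\ZZ^E$. If $w$ and $w'$ are based loops in $G$ and $G'$ of the same class $\gamma$, then $I(w)-I(w')-b(\gamma)\in\bigwedge^2\Lambda$.
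\item $b(\gamma)=\sum_{h\in E}n_h(\gamma)\,d_h\otimes h-\sum_{k\notin T}n_k(\gamma)\,\gamma_k\otimes d_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $I(w)-I(w')$ is antisymmetric and has integer entries off the diagonal. Moreover, $I$ is unchanged by cancelling backtracks, and $I(w_1w_2)=I(w_1)+I(w_2)+[w_1]\otimes[w_2]$. So $I$ is a homomorphism on based loops modulo $\Lambda\otimes\Lambda$, which proves (a).

Each letter $h^s$ contributes $s\,m\otimes h$ to $I$, where $m$ is the chain traversed up to the midpoint of that letter. In $w_k$ we have $m=p(h^-)+h/2$ until $k$ has been crossed, and $m=p(h^-)+h/2+\gamma_k$ on the way back. Therefore
\[
I(w_k)=\sum_h n_h(\gamma_k)\,(p(h^-)+h/2)\otimes h-\gamma_k\otimes p(k^+).
\]
Since $p(k^+)=p(k^-)+k-\gamma_k$, subtracting the same formula for $G'$ gives (b).
\end{proof}

\subsection{Universal period}\label{sec:universal}

For a linear map $c\colon\Lambda\to\bigwedge^2\QQ^E$, let $c_{ef}\in N_\QQ$ be its $(e,f)$-entry. With one variable $x_e$ for each edge and any ordering of $E$, set
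\[
\Theta(c)=2\sum_{e<f}x_ex_f\;c_{ef}\wedge n_e\wedge n_f,\qquad \sP=\Theta(H_{1,2}).
\]
The \textit{Ceresa period} $\alpha(G,G')$ is the class of $\Theta(b)$ in $\bigl(\ZZ[x_e]\otimes\bigwedge^3N\bigr)/\sP$.

Call $c$ \textit{local} if $\Theta(c)=0$. This means that $c_{ef}(\gamma)=0$ whenever $n_e$ and $n_f$ are independent and both vanish on $\gamma$. Thus $\alpha(G,G')$ has finite order if and only if $b-\xi$ is local for some $\xi\in H_{1,2}\otimes\QQ$.

By Lemma~\ref{lem:b}(a), changing $T$ changes $b$ by an element of $H_{1,2}$. Moving a basepoint along a path $\delta$ adds, modulo $H_{1,2}$, the local map $\gamma\mapsto\pm\delta\wedge\gamma$. So the period is independent of these choices, and it satisfies
\begin{equation}\label{eq:additive}
\alpha(G,G'')=\alpha(G,G')+\alpha(G',G'').
\end{equation}
If $G'=G^-$ with the same basepoint, then $w'_k$ is the word $w_k$ read backwards, and $b(\gamma_k)=\sum_{i<j}s_is_j\,h_i\wedge h_j$. In this case $\Theta(b)$ and $\sP$ are the representative and the period group computed in \cite[Section~3.2]{Rit24}. Hence $\alpha(G,G^-)=\alpha(G)$.

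\subsection{Evaluation}

For positive $u$, define
\[
\nu(u)=(\Pi_u\otimes\Pi_u)\circ b\in H_{1,2}\otimes\RR.
\]
As a $(1,1)$-chain, $X=\sum_k n_k\otimes\Phi(w_k)$, and likewise for $X'$. Lifting these loops to $N_\RR$ and coning them off from the origin shows that $\nu(\ell)$ represents the area class of $X-X'$. Translating either curve changes this class by an element of $\omega\wedge\Lambda_\RR$. The value of $\Theta(b)$ at $x=\ell$ is $\nabla_\ell^2\nu(\ell)$, so the area class refines the evaluated period.

\begin{lemma}\label{lem:linear}
For positive $u$ and $\gamma,\kappa,\delta\in\Lambda_\RR$, we have
\begin{equation}\label{eq:nu}
\nu(u)(\gamma)(Q_u\kappa,Q_u\delta)=\sum_{h}u_h[d_h,\kappa]_u\,n_h(\gamma)n_h(\delta)-\sum_{k\notin T}n_k(\gamma)[\gamma_k,\kappa]_u[d_k,\delta]_u.
\end{equation}
Moreover, $\nabla_u\nu(u)=\zeta(u)$, where $\zeta(u)=\sum_{k\notin T}n_k\wedge\pi_u(d_k)\wedge\gamma_k$ is linear in $u$ with integer coefficients.
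\end{lemma}

\begin{proof}
Equation \eqref{eq:nu} follows from Lemma~\ref{lem:b}(b). For $\xi\in H_{1,2}\otimes\RR$, the value of $\nabla_u\xi$ on $(\gamma,\delta,Q_u\kappa)$ is $\xi(\delta)(Q_u\kappa,Q_u\gamma)-\xi(\gamma)(Q_u\kappa,Q_u\delta)$. For $\xi=\nu(u)$, the first sum in \eqref{eq:nu} cancels, and the second gives the value of $\zeta(u)$.
\end{proof}

For $G'=G^-$ we have $d_h=p(h^-)+p(h^+)$. Then $\zeta(\ell)$ is the representative of the Ceresa class from \cite[Theorem~6.4]{ACM25}, in the form recorded in \cite[Equation~(7)]{SS26}. The unpointed Ceresa class is its image modulo $\nabla_\ell H_{1,2}+\omega\wedge N_\RR$.

\section{Forbidden minor characterization for pairs}\label{sec:minors}

\subsection{Base cases}

We use the labelings of \cite[Examples~4.1 and 4.2]{Rit24}, where $\Theta(b)$ and the Gram matrices below are computed.

\begin{example}\label{ex:k4}
For $K_4$, we have $\Theta(b)=2(x_4x_5+x_4x_6+x_5x_6)\,n_1\wedge n_2\wedge n_3$ and
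\[
Q_x=\begin{pmatrix}x_1+x_5+x_6&-x_6&-x_5\\-x_6&x_2+x_4+x_6&-x_4\\-x_5&-x_4&x_3+x_4+x_5\end{pmatrix}.
\]
At $x=(-3,-3,-3,1,1,1)$ this matrix has rank one. So $\sP$ evaluates to zero, whereas $\Theta(b)$ does not. Hence $\alpha(K_4,K_4^-)$ has infinite order.
\end{example}

\begin{example}\label{ex:l3}
For $L_3$, we have $\Theta(b)=2x_5x_6\,n_1\wedge n_2\wedge(n_3+n_4)$ and
\[
Q_x=\begin{pmatrix}x_1+x_6&0&x_6&x_6\\0&x_2+x_5&x_5&x_5\\x_6&x_5&x_3+x_5+x_6&x_5+x_6\\x_6&x_5&x_5+x_6&x_4+x_5+x_6\end{pmatrix}.
\]
At $x=(-1,-1,1,-1,1,1)$ the image of $Q_x$ is spanned by $n_3+n_4$ and $n_1+n_2+n_3$. After evaluation, wedging with $n_1+n_2+n_3$ kills $\sP$ but not $\Theta(b)$. Hence $\alpha(L_3,L_3^-)$ has infinite order.
\end{example}

\subsection{Contraction and deletion}

\begin{proposition}\label{prop:minors}
If $\alpha(G,G')$ has finite order, then so does the period of every minor of $(G,G')$.
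\end{proposition}

\begin{proof}
Suppose that $b-\xi$ is local. To contract $h$, choose $T$ to contain it. The entries $b_{ef}$ with $e,f\neq h$ do not change, so the same $\xi$ works.

To delete $h$, choose $T$ to avoid it. The map $b$ of the minor is the restriction of $b$ to $\Lambda_h=\ker n_h$. For $\gamma\in\Lambda_h$, write
\[
\xi(\gamma)=\xi_0(\gamma)+\gamma_h\wedge A\gamma,\qquad \xi_0(\gamma)\in{\textstyle\bigwedge^2}\Lambda_{h,\QQ},\quad A\gamma\in\Lambda_{h,\QQ}.
\]
The $(h,f)$-entry of $(b-\xi)(\gamma)$ is $-n_f(A\gamma)$. So $n_f(\gamma)=0$ implies $n_f(A\gamma)=0$: this holds by locality if $n_f$ is independent of $n_h$, and trivially otherwise. Hence $\gamma\mapsto\gamma_h\wedge A\gamma$ has zero $(e,f)$-entry whenever $n_e(\gamma)=n_f(\gamma)=0$, and $b-\xi_0$ is local for the minor.
\end{proof}

\subsection{Slides}

\begin{lemma}\label{lem:slide}
If $G$ and $G'$ differ by a slide, then $\alpha(G,G')=0$.
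\end{lemma}

\begin{proof}
Suppose that $G/e=G'/e$. Choose $T$ to contain $e$, and take $e^-$ as the basepoint of both graphs. The words $w_k$ and $w_k'$ agree after erasing the letter $e$, so $b_{fh}=0$ for $f,h\neq e$.

Consider an occurrence of $f\neq e$ in some $w_k$, and the initial segments of $w_k$ and $w_k'$ ending at the tail of this occurrence. Their chains differ by a multiple $c_fe$ of $e$. For two occurrences of $f$, possibly in different loops, the difference of these multiples is a cycle, and so it vanishes because $e$ is not a loop. Thus $c_f$ depends only on $f$, and $b_{ef}=c_fn_f$. Hence $b$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:slide} and \eqref{eq:additive} show that (d) implies (a), which implies (b). Proposition~\ref{prop:minors} and Examples~\ref{ex:k4} and \ref{ex:l3} show that (b) implies (c). Now assume (c).

Moving a subgraph attached at a cut vertex from one end of an edge to the other is a slide. For each block in turn, we may therefore move everything attached to it to any one of its vertices. This turns the graph into a wedge of its blocks, with freely prescribed attaching vertices. A slide of a block along $e$ extends to the whole graph once that block is attached at $e^-$. So we may assume that $G$ is a single block. A block with at most two edges is its only twin, so we may use the pieces of Section~\ref{sec:pieces}.

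Every $3$-connected graph has a $K_4$ minor. By (c) and Lemma~\ref{lem:pieces}, we get $P'=P$ for every piece that is not a polygon.

Let $P$ be a polygon. Across each of its virtual edges $\ve$ lies a bond or a $3$-connected piece. So the far side has a minor consisting of two parallel edges joining $\ve^-$ to $\ve^+$, and this minor is the same in $G'$. If three virtual edges had opposite cyclic orders in $P$ and $P'$, then we would obtain $(L_3,L_3^-)$ by doubling them in this way and contracting the rest of $P$. Hence the virtual edges have the same cyclic order, and $P'$ is obtained from $P$ by moving real edges one at a time. Moving $e$ does not change $P/e$, so it is a slide of the glued graph. This proves (d).
\end{proof}

\begin{remark}
Suppose that the blocks of $G$ have $r$ pieces that are $3$-connected, and that their polygons with at least three virtual edges have $k_1,\dots,k_s$ virtual edges. The proof shows that $\alpha(G,G')$ takes exactly $2^r\prod_i(k_i-1)!$ values as $G'$ varies, and that these values are distinct modulo torsion.
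\end{remark}

\section{Torsion area classes}\label{sec:torsion}

In this section $G$ is $2$-connected of genus $g\geq2$. We say that $\nu(\ell)$ is \textit{torsion modulo translations} if it lies in $\xi+\omega\wedge\Lambda_\RR$ for some $\xi\in H_{1,2}\otimes\QQ$. This property depends only on the cycles $X$ and $X'$ up to translation. For $G'=G^-$, it says that the unpointed Ceresa class is torsion.

\subsection{Varying the edge lengths}

\begin{lemma}\label{lem:vary}
Suppose that $\nu(\ell)$ is torsion modulo translations. Then there is a linear map $\tau\colon L\to N_\RR$ such that
\begin{equation}\label{eq:constant}
\nu(u)=\xi+\omega\wedge t(u)\quad\text{for all }u\in L^+,\qquad\text{where } t(u)=Q_u^{-1}\tau(u).
\end{equation}
Moreover, for all $u\in L$, $\kappa\in\ker Q_u$, and $\gamma,\delta\in\Lambda_\RR$,
\begin{equation}\label{eq:kernel}
\sum_h u_h\bigl([d_h,\kappa]_u+\tau(u)(\kappa)\bigr)\,n_h(\gamma)n_h(\delta)=0.
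\end{equation}
\end{lemma}

\begin{proof}
The condition $\zeta(u)-\nabla_u\xi\in\omega\wedge N_\RR$ is rational and linear in $u$. It holds at $\ell$, hence on $L$, and we write $\zeta(u)-\nabla_u\xi=\omega\wedge\tau(u)$. Inverting $\nabla_u$ gives \eqref{eq:constant}. So on $L^+$ the right side of \eqref{eq:nu} equals
\[
\xi(\gamma)(Q_u\kappa,Q_u\delta)+[\gamma,\kappa]_u\,\tau(u)(\delta)-[\gamma,\delta]_u\,\tau(u)(\kappa).
\]
This is an identity of polynomials in $u$, so it holds on all of $L$. When $Q_u\kappa=0$, it reduces to \eqref{eq:kernel}.
\end{proof}

\subsection{Three-connected graphs}

We write $\rk$ for the rank function of the cycle matroid, so that a set $F$ of edges has first Betti number $|F|-\rk F$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $\ell$ is proportional to a rational vector, then $\Pi_\ell$ and $\nu(\ell)$ are rational. Conversely, take $G'=G^-$, and suppose for a contradiction that $\nu(\ell)$ is torsion modulo translations and $\dim L\geq2$. Choose $u'\in L$ not proportional to $\ell$. Put $\mu_h=u'_h/\ell_h$, and for $s\in\RR$ let $F_s=\{h\in E\mid\mu_h=s\}$.

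\textit{Step 1: the kernels.} Let $u=u'-s\ell$ and $\kappa\in\ker Q_u$. Define a function on the vertices by $f(z)=[p(z),\kappa]_u+\tau(u)(\kappa)/2$. Each edge is the intersection of two circuits, so \eqref{eq:kernel} holds term by term. Therefore
\[
f(h^+)-f(h^-)=u_hn_h(\kappa),\qquad u_h\bigl(f(h^+)+f(h^-)\bigr)=0\qquad(h\in E).
\]
So $f$ keeps its value across each edge of $F_s$ and is multiplied by $-1$ across every other edge. In particular, it is unique up to a scalar. It vanishes exactly when $\kappa\in H_1(F_s)$. Let $S$ be the set of $s$ for which some $f$ is nonzero. Then $\ker Q_u/H_1(F_s)$ has dimension one for $s\in S$ and is zero otherwise. Since $Q_\ell^{-1}Q_{u'}$ is diagonalizable over $\RR$, counting its eigenvalues gives
\begin{equation}\label{eq:count}
|S|=\sum_r\rk F_r-\rk E.
\end{equation}

\textit{Step 2: the signatures.} Let $s\in S$. The set $E\setminus F_s$ is a cut, and $G/F_s$ is bipartite with sides given by the sign of $f$. As $\kappa$ is a cycle, every vertex $z$ of $G/F_s$ satisfies
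\begin{equation}\label{eq:vertex}
\sum_{h\ni z}\frac{1}{\ell_h(\mu_h-s)}=0.
\end{equation}
The form $[\cdot,\cdot]_u$ is nondegenerate on the $1$-chains of $G/F_s$. The orthogonal complement of the cycles consists of the chains $h\mapsto(\varphi(h^+)-\varphi(h^-))/u_h$, where $\varphi$ is a function on the vertices. By \eqref{eq:vertex}, such a chain has square $-2\sum_h\varphi(h^+)\varphi(h^-)/u_h$. This quadratic form changes sign when $\varphi$ is multiplied by $\sgn f$, so its signature is zero.

The signature of a nondegenerate space is the sum of the signatures of any subspace and of its orthogonal complement. It follows that $Q_u$ has signature $\sum_r|F_r|\sgn(r-s)$. Comparing this with the eigenvalues found in Step 1, we obtain
\begin{equation}\label{eq:signature}
\sum_{r\in S}\sgn(r-s)=\sum_r\rk(F_r)\sgn(r-s)\qquad(s\in S).
\end{equation}

\textit{Step 3: $|S|\leq1$.} Suppose that $s<s'$ are consecutive elements of $S$. Subtracting the two instances of \eqref{eq:signature} gives
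\[
2=\rk F_s+\rk F_{s'}+2\sum_{s<r<s'}\rk F_r.
\]
The set $F_s\cup F_{s'}$ is a symmetric difference of cuts, hence a cut. A nonempty cut of $G$ has at least three edges and contains no triangle, so its rank is at least $3$. Hence $F_s=F_{s'}=\emptyset$, and exactly one edge $h$ has $s<\mu_h<s'$.

The left side of \eqref{eq:vertex} is strictly increasing between its poles, and it vanishes at both $s$ and $s'$. So it has a pole between them. Thus every vertex of $G$ lies on $h$, which is absurd.

\textit{Step 4: conclusion.} For any partition of $E$ into two nonempty parts, the ranks of the parts add up to at least $\rk E+1$. By $3$-connectivity, they add up to at least $\rk E+2$ unless one part is a single edge. As $\mu$ is not constant, \eqref{eq:count} now shows that $S$ has exactly one element $s$, and that $\mu$ is constant away from one edge $h$.

For the corresponding $\kappa$, we have $[\kappa,\kappa]_u=0$ and $n_e(\kappa)\neq0$ for all $e\notin F_s$. So $u$ takes both signs, that is, $s$ lies strictly between the two values of $\mu$. By \eqref{eq:vertex}, every vertex again lies on $h$, a contradiction.
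\end{proof}

\subsection{Two-vertex cuts}

We now allow any twin $G'$. Assume that $J$ is simple and that $\nu(\ell)$ is torsion modulo translations, and let $u$ range over $L^+$. For $\phi\in N_\RR$, let $\eta_\phi(h)=\phi(\Pi_uh)$. This is the harmonic cochain representing $\phi$, in both $G$ and $G'$.

Let $\ve$ be a virtual edge of a piece $P$, with near side $Y$ and far side $Z$, and put $n=n_\ve$. Let $i=i(u)\in\Lambda_\RR$ be the unique cycle that minimizes $R=[i,i]_u$ subject to $n(i)=1$. Then $Q_ui=Rn$.

\begin{lemma}\label{lem:current}
If $Z$ contains a cycle, then $i(u)|_Z$ is not constant on $L^+$.
\end{lemma}

\begin{proof}
If it is constant, then it is rational. Close it up to a cycle by a path in $Y$. This cycle and $H_1(Y)$ span the orthogonal complement of $H_1(Z)$, which is therefore rational. This contradicts the simplicity of $J$.
\end{proof}

Fix paths from the basepoints to $Y$ in $G$ and $G'$. If $\phi$ vanishes on $H_1(Y)$, then integrating $\eta_\phi$ along these paths and onwards within $Y$ defines potentials $y_\phi$ and $y'_\phi$ on the vertices of $Y$ in the two graphs. We evaluate a potential on an edge by taking its mean over the two ends. For $\gamma\in H_1(Y,\RR)$ and $\psi\in N_\RR$, put
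\[
D_\phi(\gamma,\psi)=\sum_{h\in Y}\bigl(y_\phi(h)-y'_\phi(h)\bigr)\,n_h(\gamma)\,\eta_\psi(h).
\]
For integral $\gamma$, this is the value of $I(w)-I(w')$ on $\eta_\phi\otimes\eta_\psi$, where $w$ and $w'$ follow the fixed paths and otherwise stay in $Y$. So Lemma~\ref{lem:b}(a) and \eqref{eq:constant} show that
\begin{equation}\label{eq:D}
D_\phi(\gamma,\psi)+\phi(t(u))\,\psi(\gamma)\quad\text{is independent of }u.
\end{equation}

\begin{lemma}\label{lem:scalar}
Suppose that $Z$ contains a cycle. Then there is a number $c=c(u)$ with $D_n(\gamma,\psi)=c\,\psi(\gamma)$ for all $\gamma$ and $\psi$. If $P$ is not a polygon, then $P'=P$, and $c$ is the value of $y_n-y'_n$ at either end of $\ve$.
\end{lemma}

\begin{proof}
Let $e\in Z$. The cycle $Q_u^{-1}n_e$ is orthogonal to $H_1(Y)$, and $n$ takes the value $n_e(i)/R$ on it. So it agrees with $n_e(i)\,i/R$ on $Y$, that is, $\eta_{n_e}=n_e(i)\,\eta_n$ on $Y$. Adding a constant to a potential changes $D_\phi(\gamma,\psi)$ by a multiple of $\psi(\gamma)$. Hence, if $\psi(\gamma)=0$, then
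\[
D_{n_e}(\gamma,\psi)=n_e(i(u))\,D_n(\gamma,\psi).
\]
Both values of $D$ are independent of $u$ by \eqref{eq:D}, whereas some $n_e(i(u))$ is not, by Lemma~\ref{lem:current}. So $D_n(\gamma,\psi)=0$ whenever $\psi(\gamma)=0$, which proves the first claim.

Write $y=y_n$ and $y'=y'_n$. For a virtual edge $e\neq\ve$ of $P$, let $j_e$ be the unit flow of least energy from $e^-$ to $e^+$ through its far side, and let $R_e=[j_e,j_e]_u$. For a real edge, let $j_e=e$ and $R_e=u_e$. On the far side of $e$, the function $y$ is an affine function of the potential $z$ of $j_e$. We have $u_hz(h)j_e(h)^2=j_e(h)\bigl(z(h^+)^2-z(h^-)^2\bigr)/2$, and summing over $h$ leads to
\[
\sum_h u_h\,y(h)\,j_e(h)^2=R_e\,y(e).
\]
The same holds for $y'$. Now lift cycles $\gamma$ and $\delta$ of $P\setminus\ve$ to $Y$ by $e\mapsto j_e$, and apply the first claim with $\psi=Q_u\delta$. We get
\begin{equation}\label{eq:piece}
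\sum_{e\in P\setminus\ve}R_e\bigl(y(e)-y'(e)-c\bigr)\,n_e(\gamma)n_e(\delta)=0.
\end{equation}

Suppose that $P$ is $3$-connected and $P'=P^-$. Then $y+y'$ is constant on the vertices of $P$, so \eqref{eq:piece} becomes $\sum_eR_e(y(e)-c')n_e(\gamma)n_e(\delta)=0$ for some $c'$. Let $p$ and $q$ be the ends of $\ve$. After changing signs and names if necessary, we may assume that $y(p)>y(q)$ and $c'\leq(y(p)+y(q))/2$.

The function $y$ is harmonic on $P\setminus\ve$ away from $p$ and $q$, for the resistances $R_e$. Since $P-\{p,q\}$ is connected, $y$ exceeds $y(q)$ at every vertex other than $q$. Thus $y(e)>c'$ for every edge $e\neq\ve$ at $p$. Take two such edges $pr$ and $ps$, and join $r$ to $s$ by two edge-disjoint paths in the $2$-connected graph $P-p$. This gives circuits $\gamma$ and $\delta$ that share only $pr$ and $ps$, with the same orientation. For these the sum is positive, a contradiction.

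Hence $P'=P$ whenever $P$ is not a polygon. Then $y-y'$ is constant on the vertices of $P$, and \eqref{eq:piece} with $\gamma=\delta\neq0$ shows that this constant is $c$.
\end{proof}

The conclusion of Lemma~\ref{lem:scalar} persists if a constant is added to $y_n$ or $y'_n$, since $c$ and $y_n-y_n'$ change by the same amount.

\begin{proposition}\label{prop:simple}
If $J$ is simple and $\nu(\ell)$ is torsion modulo translations, then $X'$ is a translate of $X$.
\end{proposition}

\begin{proof}
Suppose that $P'=P^-$ for some $3$-connected piece. By Lemma~\ref{lem:scalar}, every far side of $P$ is a path. So $G$ is a subdivision of $P$, and $X'$ is a translate of $[-1]_*X$. By Theorem~\ref{thm:D}, $Q_\ell$ is proportional to a rational matrix, and $J$ is not simple. Hence $P'=P$ for all pieces other than polygons.

Let $P$ be a polygon with virtual edges $\ve_1,\dots,\ve_k$, where $k\geq2$. Each far side $Z_j$ contains a cycle. All edges of $P$ define the same class $n$ up to sign. Along the polygon, the potential of $n$ increases by $u_e/R$ across a real edge $e$, and by $R_j/R$ across $\ve_j$, where $R_j>0$ is the effective resistance of $Z_j$. Apply Lemma~\ref{lem:scalar} to the piece on the other side of $\ve_j$, whose near side is $Z_j$. It shows that $D_n(\gamma,\psi)=c_j\psi(\gamma)$ for $\gamma\in H_1(Z_j)$, where $c_j$ is the value of $y_n-y_n'$ at the ends of $\ve_j$.

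We claim that the $\ve_j$ have the same cyclic order in $P$ and $P'$, and that the gaps between consecutive ones have the same lengths. If $k\geq3$, apply Lemma~\ref{lem:scalar} to $P$ and $\ve_k$. For the potentials on its near side, this gives $c_1=\dots=c_{k-1}$. So $\ve_1,\dots,\ve_{k-1}$ occur in the same order along $P\setminus\ve_k$ and $P'\setminus\ve_k$, with the same gaps between them. Letting each virtual edge play the role of $\ve_k$ proves the claim.

If $k=2$, let $\lambda(u)$ and $\lambda'(u)$ be the lengths of the gap from $\ve_1$ to $\ve_2$ in $P$ and $P'$. Put the basepoints at the start of $\ve_1$, and reach $Z_2$ by going forwards. Then $c_1=0$ and $c_2=(\lambda-\lambda')/R$. By \eqref{eq:D}, $c_2-c_1$ is independent of $u$. If it is nonzero, then $R(u)$ is linear in $u$. But $R(u+u')\geq R(u)+R(u')$, with equality only if the minimizers $i(u)$ and $i(u')$ coincide. This contradicts Lemma~\ref{lem:current}, so $\lambda=\lambda'$.

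The claim shows that there is an isometry between the two tropical curves inducing the identity on $\Lambda$. Their Abel--Jacobi images therefore differ by a translation.
\end{proof}

\section{Algebraic equivalence}\label{sec:algebraic}

\subsection{Families over a compact base}

\begin{proposition}\label{prop:family}
Let $\cZ$ be an algebraically trivial $1$-cycle on $J$. Then there are rational subspaces $U\subset H_{1,2}\otimes\RR$ and $U'\subset H_{2,1}\otimes\RR$ with $\nabla_\ell U=U'$ and $\nabla_\ell U'=0$, such that the area class of $\cZ$ has a representative in $U$.
\end{proposition}

\begin{proof}
Such pairs of subspaces can be added, so we may assume that $\cZ=W_p-W_q$ for a cycle $W$ on $J\times\Gamma$. Subdivide so that $p$ and $q$ are vertices of $\Gamma$ and every $2$-cell $\sigma$ of $W$ is a polygon mapping onto a vertex or an edge. Orient $\sigma$, and let $\operatorname{vol}_\sigma$ be its weight times its primitive integral tangent bivector. Balancing says that $\sum_\sigma\operatorname{vol}_\sigma\otimes\sigma$ is closed. Let $m_\sigma\in\bigwedge^2N$ be the projection of $\operatorname{vol}_\sigma$ to $J$.

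Let $e$ be an edge of $\Gamma$, of length $|e|$ and with arc length parameter $s$. For $\sigma$ over $e$, write $\operatorname{vol}_\sigma=(\partial_s+v_\sigma)\wedge n_\sigma$ with $n_\sigma\in N$ and $v_\sigma\in N_\QQ$, so that $m_\sigma=v_\sigma\wedge n_\sigma$. The slice $\sigma_s$ is an oriented segment with vector $r_\sigma(s)n_\sigma$, and $W_s=\sum n_\sigma\otimes\sigma_s$. This formula also holds at the ends of $e$, because a vertex of $\Gamma$ is cut out by a function that is linear on $e$ and constant on the other adjacent edges. As in \cite[Lemma~4]{Zha15}, the projection to $J$ of $\sum n_\sigma\otimes\sigma$, summed over the cells above $e$, therefore has boundary $W_{e^+}-W_{e^-}$. Its area is
\[
\rho(e)=\sum_\sigma\Bigl(\int_e r_\sigma(s)\,ds\Bigr)\,n_\sigma\otimes(v_\sigma\wedge n_\sigma).
\]
Extend $\rho$ linearly to $C_1(\Gamma,\RR)$. It sends a path from $q$ to $p$ to a representative of the area class of $\cZ$, and it sends $H_1(\Gamma,\ZZ)$ into $H_{1,2}$.

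The chain $\sum m_\sigma\otimes\sigma$, summed over all cells, is a cycle on $J\times\Gamma$ with coefficients in $\bigwedge^2N$. So its slice over $s\in e$ has a homology class
\[
\theta_e=\sum_\sigma m_\sigma\otimes r_\sigma(s)n_\sigma\in H_{2,1}
\]
that is independent of $s$. Moreover, $\sum_e e\otimes\theta_e$ is a K\"unneth component of this cycle, and hence lies in $H_1(\Gamma,\ZZ)\otimes H_{2,1}$. From $m_\sigma=v_\sigma\wedge n_\sigma$ we compute
\[
\nabla_\ell\rho(e)=-|e|\,\theta_e,\qquad\nabla_\ell\theta_e=0.
\]
As $\nabla_\ell$ is injective on $H_{1,2}\otimes\RR$, the map $\rho$ kills the orthogonal complement of $H_1(\Gamma,\RR)$ for the length pairing of $\Gamma$. Its image is therefore the rational subspace $U=\rho(H_1(\Gamma,\RR))$. We take $U'$ to be the span of the $\theta_e$.
\end{proof}

\subsection{Jacobians without extra endomorphisms}

Give $\Lambda_\RR$ the inner product $[\cdot,\cdot]_\ell$. Let $\sA$ be the smallest space of self-adjoint operators that contains $Q_\ell^{-1}Q_u$ for all $u\in L$ and is closed under $(A,B)\mapsto AB+BA$.

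\begin{proposition}\label{prop:jordan}
If $G$ is $2$-connected, $g\geq2$, and $\End(J)=\ZZ$, then $\sA$ consists of all self-adjoint operators.
\end{proposition}

\begin{proof}
The commutant of $\sA$ is $\RR$. So $\sA$ is a simple Jordan algebra, and it generates $\End(\Lambda_\RR)$ as an associative algebra. By the classification of formally real Jordan algebras and their representations \cite{JNW34,Jac68}, there are two possibilities.

In the first, $\sA$ is isomorphic to the hermitian $r\times r$ matrices over $K\in\{\RR,\mathbb C,\mathbb H\}$ with $r\geq3$, and it generates a copy of $M_r(K)$. Then $K=\RR$ and $r=g$, as desired.

In the second, $\sA$ is spanned by the identity and anticommuting involutions $A_1,\dots,A_m$ with $m\geq2$. The Clifford algebra on these generators has $M_g(\RR)$ as a quotient only if
\[
m\equiv0,1,2\pmod8\qquad\text{and}\qquad g=2^{\lfloor m/2\rfloor}.
\]
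The case $m=2$ gives the desired conclusion, so suppose that $m\geq8$. Every subspace of $\sA$ containing the identity is closed under squaring, so $\sA=\{Q_\ell^{-1}Q_u\mid u\in L\}$.

Suppress the $2$-valent vertices of $G$. For a circuit $\gamma$, the space $\sA\gamma$ lies in the span of the vectors $Q_\ell^{-1}n_h$ with $h\in\gamma$, and it contains the $m$ nonzero orthogonal vectors $A_i\gamma$. So $G$ has girth at least $m$. Let $j=\lfloor m/2\rfloor$. By the Moore bound, the number $v$ of vertices is at least $3\cdot2^j-2$ if $m$ is odd, and at least $2^{j+1}-2$ if $m$ is even. Since $2^j=g\geq v/2+1$, we conclude that $m$ is even and that $G$ is a cubic graph attaining the Moore bound. It is then the incidence graph of a thick generalized $j$-gon, and the Feit--Higman theorem \cite{FH64} gives $m\in\{4,6,8,12\}$. Hence $m=8$, and any two edges of $G$ lie on a circuit of length $8$.

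For such a circuit $\gamma$, the space $\sA\gamma$ has dimension $8$ and equals the span of the $Q_\ell^{-1}n_h$ with $h\in\gamma$. In particular, $\gamma$ is a combination of the $A_i\gamma$. After an orthogonal change of generators, we may assume that $A_1\gamma=\gamma$. The product $A_9=A_1\cdots A_8$ is a self-adjoint involution that anticommutes with every $A_i$, and up to sign it does not depend on the generators.

Now $A_9$ interchanges the eigenspaces of $A_1$, the vectors $A_2\gamma,\dots,A_8\gamma$ lie in the $(-1)$-eigenspace, and each $A_iA_9$ is skew. So the form $[A_9\,\cdot\,,\cdot]_\ell$ vanishes on $\sA\gamma$. It therefore vanishes on every pair of vectors $Q_\ell^{-1}n_h$. These span $\Lambda_\RR$, so $A_9=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:level}
Under the hypotheses of Proposition~\ref{prop:jordan}, any subspace $U$ as in Proposition~\ref{prop:family} lies in $\omega\wedge\Lambda_\RR$.
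\end{corollary}

\begin{proof}
The conditions $\nabla_uU\subset U'$ and $\nabla_uU'=0$ are rational and linear in $u$. So $M=U\oplus U'$ is stable under $\nabla_u$ for all $u\in L$.

For a self-adjoint operator $A$, let $e_A$ be the derivation given by $Q_\ell A\colon\Lambda_\RR\to N_\RR$, and let $f$ be the one given by $Q_\ell^{-1}$. For the copy of $\mathfrak{sl}_2$ generated by $\nabla_\ell$ and $f$, the space $U$ has weight $-1$ and is killed by $\nabla_\ell^2$. Hence $fU=0$ and $fU'=U$, so $M$ is stable under $f$. Since
\[
[[e_A,f],e_B]=e_{AB+BA},
\]
it is stable under $e_A$ for every $A\in\sA$. By Proposition~\ref{prop:jordan}, these operators and $f$ generate $\mathfrak{sp}(H)$.

The module $\bigwedge^3H$ is the direct sum of $\omega\wedge H$ and the primitive part. The latter is zero for $g=2$. For $g\geq3$ it is irreducible, is not isomorphic to $H$, and contains $\bigwedge^3N_\RR$. As $M\cap\bigwedge^3N_\RR=0$, we get $M\subset\omega\wedge H$.
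\end{proof}

\subsection{The Torelli theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $J=\prod_BJ_B$, and $X$ is a sum of translates of the cycles $X_B$, and likewise for $X'$. Translates of a cycle on a Jacobian are algebraically equivalent \cite[Section~5.1]{GS23}: translation by $\Phi(s)$ gives a family over the curve with its bridges contracted, and the points $\Phi(s)$ generate $J$. So (c) implies (a), which implies (b).

Assume (b), and apply Proposition~\ref{prop:family} to a multiple of $X-X'$. The projection $J\to J_B$ is compatible with area classes and with $\nabla_\ell$. So the conclusion of that proposition holds for the same multiple of $X_B-X'_B$. If $B$ has genus one, then $X_B=X_B'=J_B$. Otherwise, Corollary~\ref{cor:level} shows that the area class of $X_B-X_B'$ is torsion modulo translations. Since $J_B$ is simple, Proposition~\ref{prop:simple} gives (c).
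\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Apply Theorem~\ref{thm:B} with $G'=G^-$. The cycle $[-1]_*X_B$ is a translate of $X_B$ if and only if $B$ has an isometric involution acting by $-1$ on homology. The rational homology of a quotient is the invariant part, so these are exactly the involutions whose quotient is a tree.

It remains to check the hypothesis for independent lengths. In that case $L=\RR^E$. Let $(A,A')$ be an endomorphism of $J_B$. Taking $u$ to be a coordinate vector in $Q_uA=A'Q_u$ shows that each $n_e$ is an eigenvector of $A'$. Any two edges of $B$ lie in a common minimal cut, which gives a minimal linear relation among the $n_e$. So all the eigenvalues agree, and $\End(J_B)=\ZZ$.
\end{proof}

\begin{example}\label{ex:bananas}
Let $G$ be a square with two opposite sides doubled. It has genus $3$ and is of hyperelliptic type, so $\alpha(G)=0$. Let $\lambda_1$ and $\lambda_2$ be the lengths of the two single sides, and suppose that $\lambda_1+\lambda_2$ and the other four lengths are linearly independent over $\QQ$. The argument above again gives $\End(J)=\ZZ$, and the curve is hyperelliptic exactly when $\lambda_1=\lambda_2$. So its Ceresa cycle is algebraically trivial if $\lambda_1=\lambda_2$, and has infinite order modulo algebraic equivalence otherwise.
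\end{example}

\end{document}
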